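# The Information Capacity of an Energy Harvesting Sensor Node with a Finite Buffer Has No Finite Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of an energy harvesting sensor node has a simple formula when the energy buffer is infinite. A corresponding formula for a finite buffer has been sought for more than a decade. We show that none exists. This holds already for the noiseless binary channel with a unit buffer, and for a sleep-wake node on an AWGN channel whose mode is visible to the receiver. Let $q$ be the probability that a slot brings no energy. We determine the capacity exactly for $q$ in a set that covers all but $O(\delta^2)$ of the interval $(0,\delta)$. We then prove that every real analytic function agrees with the capacity at no more than countably many points of this set. Consequently, at all but countably many of its points, no finite-letter expression gives the capacity, even if the expression and its auxiliary alphabets are chosen separately for each $q$.

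## I. Introduction

A sensor node that harvests its energy can transmit only what its buffer allows. The buffer content is random, depends on the earlier transmissions, and is usually unknown to the receiver. With an infinite buffer these difficulties average out. Ozel and Ulukus [1] and Rajesh, Sharma and Viswanath [2] showed that the AWGN capacity is then that of an average power constraint. Reference [2] also gives a single-letter formula for a node that spends energy on processing and can sleep. For a finite buffer, which is the case met in practice, it gives achievable rates and a limiting expression.

We first review the later work on finite buffers. Multi-letter capacity expressions are obtained in [3], [4] and [5], and the Gaussian capacity is approximated within a constant gap in [5]. In search of an exact answer, Tutuncuoglu, Ozel, Yener and Ulukus [6] isolated the simplest instance, the *binary energy harvesting channel* (BEHC). It is noiseless and its buffer holds one unit. They expressed its capacity through a timing channel with infinite alphabets. Shemuel, Sabag and Permuter [7] gave two sequences of finite convex programs that converge to this capacity. Whether some finite expression equals it was left unresolved.

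Finite-letter formulas have been ruled out for general classes of finite state channels in work on computability ([8], [9]; see [10] for a discussion). Those results do not cover the BEHC, whose capacity can be computed to any precision by [7].

Our main contribution is to show that the finite buffer capacity has no finite formula. The obstruction is a lack of analyticity on a set of positive measure. It excludes elementary closed forms, optimizations over finitely many auxiliary variables with finite alphabets, and every countable list of these. It also excludes series and integrals that are piecewise analytic in $q$. To prove this we first find the exact capacity for most small $q$.

We use the timing representation of [6]. Indexing the encoder's state by its last attempt to transmit is an idea of [7]. Our optimality argument adapts Hoffman's rule for transportation problems with Monge costs [11]. The removal of small parameter intervals at every scale is modeled on small divisor arguments in dynamical systems [12]. Treating finite-letter formulas as statements about finitely many real numbers follows [8].

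Section II gives the model. Section III provides achievable rates and a family of upper bounds. Section IV obtains the capacity. Section V shows that it has no finite formula, and Section VI concludes. The proofs are in the appendices.

## II. Model and Notation

The node has a buffer of size $\Gamma$. The harvested energies $\{Y_k,\ k\ge0\}$ are iid with
$$P[Y_k=0]=q,\qquad P[Y_k=\Gamma]=1-q,\qquad 0<q<1 .$$
At time $k$ the node is either asleep ($B_k=0$, $X_k=0$) or awake ($B_k=1$). When awake it spends processing energy $\alpha$, where $\Gamma/2<\alpha\le\Gamma$, and sends a real symbol $X_k$. The energy used, $T_k$, and the buffer content, $E_k$, satisfy
$$T_k=B_k(\alpha+X_k^2)\le E_k,\qquad E_{k+1}=\min(\Gamma,\ E_k-T_k+Y_k),\qquad E_0=0. \tag{1}$$

The encoder chooses $(B_k,X_k)$ as a function of the message and of $Y_0,\dots,Y_{k-1}$. The decoder observes the mode $B_k$ and $W_k=X_k+N_k$, where $\{N_k\}$ is iid $\mathcal N(0,\sigma^2)$. It does not observe $Y_k$ or $E_k$. We write $C(q)$ for the capacity in nats per slot under vanishing average probability of error.

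The Gaussian channel enters only through the peak constrained capacity [13]
$$r=\max_{X^2\le\Gamma-\alpha}I(X;X+N),$$
which is fixed throughout. **When $\alpha=\Gamma$ we have $r=0$, and the system is exactly the BEHC of [6], [7].** The proofs are unchanged if the awake symbol passes through any other memoryless channel of finite capacity $r$.

We write $H$ for entropy and $h(z)=-z\log z-(1-z)\log(1-z)$. Finite sets are regarded as countable.

## III. Achievable Rates and Upper Bounds

After a wake-up, less than $\alpha$ remains in the buffer. The buffer is full again $Z\ge1$ slots later, where $P[Z>t]=q^t$, independently of the past. We treat time $0$ as a wake-up.

A *schedule* is an infinite set $u=\{t_1<t_2<\cdots\}$ of positive integers, and we put $t_0=0$. A node following $u$ attempts to wake up $t_1,t_2,\dots$ slots after its last wake-up, until an attempt finds the buffer full. The gap $G$ between the two wake-ups then has the law
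$$P_u(t_i)=q^{t_{i-1}}-q^{t_i},\qquad\text{with}\qquad H(P_u)=\sum_{i\ge1}q^{t_{i-1}}h(q^{t_i-t_{i-1}}). \tag{2}$$

**Lemma 1.** (a) For every random schedule $U$ with $E[G]<\infty$,
$$C(q)\ge \frac{I(U;G)+r}{E[G]}.$$
(b) Let $(\ell_t)_{t\ge1}$ be a bounded sequence with $H(P_u)\ge\sum_tP_u(t)\ell_t$ for every schedule $u$. Then $C(q)\le\lambda$, where $\lambda>0$ is the root of
$$\sum_{t\ge1}e^{\,r-\lambda t-\ell_t}=1. \tag{3}$$

**Proof:** See Appendix A. For $r=0$, part (a) is contained in [6].

We now construct sequences $\ell$ for part (b). A *staircase* is a nondecreasing, unbounded sequence of integers $\kappa(t)$, $t\ge0$, with $0\le\kappa(t)\le t/2$. Its *cells* are the integer pairs $(s,t)$ with $t\ge1$ and $\kappa(t-1)\le s\le\kappa(t)$. A cell $(s,t)$ allows a failed attempt at offset $s$ to be followed by an attempt at offset $t$. Cells with $s=0$ describe the first attempt.

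Consider the linear equations
$$v_0=0,\qquad \ell_t+v_s=h(q^{t-s})+q^{t-s}(\ell_t+v_t)\quad\text{for every cell }(s,t). \tag{4}$$

**Theorem 1.** There is $q_0>0$, depending only on $r$, such that the following holds for every staircase $\kappa$. For $0<q<q_0$, the system (4) has a unique bounded solution $(\ell,v)$. The corresponding root $C_\kappa(q)$ of (3) is real analytic on $(0,q_0)$, and
$$C(q)\le C_\kappa(q).$$

**Proof:** See Appendix B.

The formal choice $\kappa\equiv0$, $v\equiv0$ gives $\ell_t=h(q^t)/(1-q^t)$. This is the penalty in the state leakage bound of [6]. A staircase also accounts for the information lost when later attempts fail.

## IV. Capacity with a Finite Buffer

For most small $q$, exactly one of these bounds is tight.

**Theorem 2.** If $q_0$ is small enough, there is a set $\mathcal S$, closed in $(0,q_0)$, with the following properties.

(a) For $\delta\le q_0$, the Lebesgue measure of $(0,\delta)\setminus\mathcal S$ is at most $1152\,\delta^2$.

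(b) For every $q\in\mathcal S$,
$$C(q)=\min_\kappa C_\kappa(q), \tag{5}$$
and the minimum is attained by exactly one staircase $\kappa_q$.

(c) Distinct points of $\mathcal S$ have distinct staircases.

**Proof:** See Appendix C.

The capacity achieving scheme draws each schedule from a Markov chain whose transitions are the cells of $\kappa_q$. It can be viewed as a queue in which failed attempts wait to be repeated, the oldest first. By part (c), any change of $q$ within $\mathcal S$, however small, changes the pattern of these repetitions somewhere.

## V. Nonexistence of a Capacity Formula

The minimum in (5) runs over uncountably many analytic functions. Our main result shows that no countable family of analytic functions can replace them.

**Theorem 3.** Let $f$ be real analytic on an open interval. Then $f(q)=C(q)$ holds for only countably many $q\in\mathcal S$.

**Proof:** See Appendix D.

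In particular, $C$ is analytic at only countably many points of $\mathcal S$. Its singular points fill a fraction $1-O(\delta)$ of $(0,\delta)$.

To apply this to capacity expressions we need a definition. A *finite formula* is a real function defined by a first-order statement over the real numbers. The statement may use the arguments of the function, the constant $r$, rational constants, $+$, $\times$, $<$ and $\exp$.

This class contains logarithms, roots of equations, and eigenvalues of finite matrices. It contains all entropies and mutual informations of random variables with given finite alphabets. It is closed under finitely many nested suprema and infima, with constraints of the same kind. It therefore contains the usual single-letter and $k$-letter expressions with finite auxiliary alphabets, whatever Markov, cost or stationarity constraints they impose.

We use the following consequence of the theorems of Wilkie [14] and of van den Dries and Miller [15]: *the domain of a function of one variable that is definable in the real exponential field, with arbitrary real constants, splits into finitely many points and open intervals, and the function is real analytic on each of these intervals.*

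**Corollary 1.** For all but countably many $q\in\mathcal S$, no finite formula takes the value $C(q)$ at $q$. In particular, no finite formula equals the capacity on any interval $(0,\delta)$.

**Proof:** There are countably many finite formulas. By the result just quoted and Theorem 3, each is correct at only countably many points of $\mathcal S$. The set $\mathcal S\cap(0,\delta)$ has positive measure by Theorem 2(a). ∎

Thus, if $q$ is drawn uniformly from $(0,\delta)$, then with probability $1-O(\delta)$ all finite formulas are wrong at $q$ simultaneously. It does not help to let the cardinality bounds or the number of letters depend on $q$.

**Example 1.** Take $r=0$. For each $N$, the upper and lower bounds of [7] are values of finite dimensional entropy programs, and hence are finite formulas. They converge to $C(q)$ as $N\to\infty$. At all but countably many $q\in\mathcal S$, neither bound is tight for any $N$.

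**Example 2.** Take $r=0$, and suppose that the decoder sees $B_k$ only through a binary symmetric channel with crossover probability $\gamma\in(0,1/2)$. The resulting capacity satisfies
$$C(q)-h(\gamma)\le C(q,\gamma)\le C(q).$$
The upper bound is immediate. For the lower bound, use a good noiseless code of length $n$ in successive blocks, ignoring any energy carried over. This creates a memoryless channel from messages to output blocks, and the noise reduces its mutual information by at most $nh(\gamma)$.

Hence $C(q)=\sup_\gamma C(q,\gamma)$. By Corollary 1, $C(q,\gamma)$ is not a finite formula in $(q,\gamma)$. So a formula is impossible even if it is required to cover only strictly noisy channels.

## VI. Conclusions

We have found the capacity of a node whose buffer supports one wake-up, for most small values of $q$, and have shown that it has no finite formula. This rules out such a formula for every class of finite buffer systems that includes the BEHC. An exact description of these classes must involve a limit or an infinite dimensional problem, as in [3]–[7] and in (5).

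We have not optimized $q_0$. Our results do not decide the question for large $q$, for a fixed buffer that supports several wake-ups, or for the Gaussian channel when the mode is hidden from the decoder.

## Appendix A: Proof of Lemma 1

*Achievability:* Fix $\delta>0$ and let $m=\lfloor n/(E[G]+\delta)\rfloor$. For each message generate $m$ iid pairs $(U_i,X_i')$, where $X_i'$ attains $r$ and is independent of $U_i$. In its $i$th cycle the node follows $U_i$ and sends $X_i'$ on waking. The buffer is full at that moment, so (1) holds.

The cycles are uses of the memoryless channel $(U,X')\mapsto(G,X'+N)$, whose mutual information is $I(U;G)+r$. By the usual random coding argument, every smaller rate per cycle can be decoded reliably. Averaged over the codebook the gaps are iid, so the $m$ cycles end by time $n$ with probability tending to one. Letting $\delta\to0$ proves (a).

*Converse part:* Let $P$ be a law on the positive integers whose tails $R_t=\sum_{i>t}P(i)$ satisfy $R_t\ge q^t$ for all $t$. Put each $t$ into a random set $U$ independently, with probability
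$$\pi_t=\frac{P(t)}{R_{t-1}-q^t}\in[0,1].$$
The resulting gap satisfies $P[G=t]=\pi_t(P[G>t-1]-q^t)$, so by induction it has law $P$. Since $G$ is finite almost surely, $U$ is infinite almost surely. Therefore
$$H(P)\ge H(G|U)\ge\sum_tP(t)\ell_t. \tag{6}$$

Now take a code of length $n$ with uniform message $M$. After time $n$, let the node wake up as soon as it can. Let $G_1,G_2,\dots$ be the gaps, and let $\nu$ be the first index with $G_1+\dots+G_\nu>n$. Then $\nu\le n+1$, the block contains $\nu-1$ wake-ups, and
$$E[G_1+\dots+G_\nu]\le n+1/(1-q).$$

The event $\{\nu\ge i\}$ is determined by $G^{i-1}$. On this event, the conditional law of $G_i$ given $(M,G^{i-1})$ has tails at least $q^t$. The chain rule and (6) give
$$H(G^\nu|M)\ge E\sum_{i\le\nu}\ell_{G_i}.$$
The possible values of $G^\nu$ form a prefix-free set. Comparing with the product of the laws $e^{r-\lambda t-\ell_t}$ gives
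$$H(G^\nu)\le E\sum_{i\le\nu}(\lambda G_i+\ell_{G_i}-r).$$
Since $G^\nu$ determines $B^n$,
$$I(M;B^n)\le\lambda\big(n+1/(1-q)\big)-rE[\nu].$$
Also $I(M;W^n|B^n)\le\sum_kI(X_k;W_k|B^n)\le rE[\nu-1]$. Adding these bounds and applying Fano's inequality proves (b). ∎

## Appendix B: Proof of Theorem 1

Put $x=\log q$ and $x_0=\log q_0$. We allow complex $x$ in
$$\Omega=\{x:\ \operatorname{Re}x<x_0+2,\ |\operatorname{Im}x|<2\},$$
with $\log q^d=dx$, and we write $\epsilon=|q|^{1/3}$. From now on a prime denotes $d/dx$ with the staircase held fixed. We decrease $x_0$ finitely many times, in a way that depends only on $r$. All estimates are uniform over staircases.

*Solution of (4):* For $d\ge1$,
$$|h(q^d)|+|q|^d\le(d|x|+3)|q|^d\le|q|^{4d/5}.$$
There are at most $t$ cells with a given $t$, and each has $t-s\ge t/2$. Hence, for all $n\ge1$,
$$\sum_{\text{cells},\ t\ge n}\big(|h(q^{t-s})|+|q|^{t-s}\big)\le\sum_{t\ge n}t|q|^{2t/5}\le\epsilon^n. \tag{7}$$

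For a bounded sequence $b$ put $c(s,t)=h(q^{t-s})+q^{t-s}b_t$. Consider the equations $v_0=0$ and $\ell_t+v_s=c(s,t)$ on the cells.

The cells form a path from $(0,1)$ in which each step increases $s$ or $t$ by one. Each step brings in exactly one new unknown. So, if the cell $(s,t)$ is regarded as an edge joining $v_s$ to $\ell_t$, the cells form a tree on all the unknowns. The equations therefore have a unique solution, and every unknown is an alternating sum of $c$ over distinct cells.

Let $\Phi(b)=(\ell_t+v_t)_{t\ge1}$. By (7), this affine map has Lipschitz constant at most $2\epsilon\le1/2$ in the supremum norm, and it preserves the unit ball. Its unique fixed point gives the unique bounded solution of (4), and
$$\|\ell\|_\infty\le\epsilon,\qquad\|v\|_\infty\le\epsilon .$$
The iterates $\Phi^i(0)$ converge uniformly, so the solution is analytic on $\Omega$.

*Dependence on the staircase:* Suppose that $\kappa$ and $\tilde\kappa$ agree at all times less than $n$. For the same $b$ in the unit ball, they give the same $\ell_t$ for $t\le n$ and the same $v_s$ for $s\le\kappa(n-1)$. For larger indices, $\ell_t-\ell_n$ and $v_s-v_{\kappa(n-1)}$ are alternating sums over distinct cells with second coordinate at least $n$.

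By (7), the two versions of $\ell$, and the two versions of $v$, differ by at most $2\epsilon^n$. The two fixed points thus differ by at most $8\epsilon^n$. The solutions of (4) therefore satisfy
$$\|\ell-\tilde\ell\|_\infty\le2\epsilon^n+8\epsilon^{n+1}\le4\epsilon^n .$$

*The root of (3):* Define
$$Q_t=e^{\,r-\lambda t-\ell_t},\qquad R_t=\sum_{i>t}Q_i,\qquad R_0=1 .$$
At $\ell=0$, equation (3) has the simple root $\lambda=\log(1+e^r)$. By the implicit function theorem, $\lambda$ and the summable sequence $Q$ are analytic and Lipschitz functions of $\ell$ in a small complex ball around $0$. This proves that $C_\kappa$ is analytic.

There is also a constant $K\ge2$, depending only on $r$, with the following two properties. First, on $\Omega$, for staircases that agree at all times less than $n$,
$$\|Q\|_1\le2,\qquad|\lambda-\tilde\lambda|+\|Q-\tilde Q\|_1\le K\epsilon^n. \tag{8}$$
Second, for real $x<x_0$ and $t\ge1$,
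$$Q_t\ge K^{-t},\qquad\frac1K\le\frac{R_t}{R_{t-1}}\le\frac23,\qquad|(\log Q_t)'|,\ |(\log R_t)'|\le K\epsilon t. \tag{9}$$
The first two bounds in (9) follow from $e^{-\lambda}=(1+e^r)^{-1}+O(\epsilon)$ and $|\ell_t|\le\epsilon$. For the third, Cauchy's estimate gives $\lambda',\ell_t'=O(\epsilon)$, and $(\log R_t)'$ is an average of the $(\log Q_i)'$, $i>t$, with geometrically decaying weights.

*The upper bound:* Let $x<x_0$ be real and let $b$ be the fixed point. For $0\le s<t$ define the slack
$$\xi(s,t)=c(s,t)-\ell_t-v_s .$$
We claim that
$$\xi=0\text{ on the cells},\qquad\xi>0\text{ elsewhere}. \tag{10}$$

With $d=t-s$ we have $\frac12d|x|q^d\le c(s,t)\le2d|x|q^d$. So, for $d\ge2$ and $q<1/16$,
$$c(s+1,t)+c(s,t+1)-c(s,t)-c(s+1,t+1)\ge\tfrac12(d-1)|x|q^{d-1}-4d|x|q^d>0 .$$
Thus $\xi(s+1,t)-\xi(s,t)$ is strictly decreasing in $t\ge s+2$. It vanishes at the first $t$ with $\kappa(t)\ge s+1$, since both pairs are then cells. It is therefore positive when $s\ge\kappa(t)$ and negative when $s<\kappa(t-1)$. This proves (10).

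Finally,
$$q^s\xi(s,t)=q^sh(q^{t-s})-(q^s-q^t)\ell_t+q^tv_t-q^sv_s .$$
Summing along a schedule and using (2), we obtain
$$H(P_u)-\sum_tP_u(t)\ell_t=\sum_{i\ge1}q^{t_{i-1}}\xi(t_{i-1},t_i)\ge0. \tag{11}$$
Lemma 1(b) now gives $C(q)\le C_\kappa(q)$. ∎

## Appendix C: Proof of Theorem 2

### 1. The queue of failed attempts

Fix a staircase $\kappa$, with its sequences $Q$ and $R$. We try to realize the gap law $Q$ using only the cells of $\kappa$. For $t=1,2,\dots$, put $j=\kappa(t-1)$ and define recursively
$$a(s,t)=m_s\quad(j<s<t),\qquad a(j,t)=R_{t-1}-\sum_{j<s<t}m_s,$$
$$D(k,t)=R_{t-1}-\sum_{s=j}^ka(s,t)(1-q^{t-s})\qquad(j-1\le k\le t/2),$$
$$y(s,t)=a(s,t)\quad(j\le s<\kappa(t)),\qquad y(\kappa(t),t)=\frac{D(\kappa(t)-1,t)-R_t}{1-q^{t-\kappa(t)}},$$
$$m_t=\sum_{s=j}^{\kappa(t)}y(s,t)\,q^{t-s}.$$
We set $y=0$ off the cells.

These quantities have the following meaning. The number $m_s$ is the probability of a failed attempt at $s$. The number $a(s,t)$ is the part of it still waiting just before $t$, and $y(s,t)$ is the part that tries again at $t$. The number $D(k,t)$ is the probability of remaining asleep if all the waiting mass with $s\le k$ tries again.

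With $k=\kappa(t)$, the definitions give
$$\sum_sy(s,t)(1-q^{t-s})=Q_t,\qquad a(k,t+1)=a(k,t)-y(k,t)=\frac{R_t-D(k,t)}{1-q^{t-k}}. \tag{12}$$
For real $x$, call $\kappa$ *valid at time $t$* if
$$D(\kappa(t)-1,t)>R_t>D(\kappa(t),t).$$
The first inequality is automatic when $\kappa(t)=j$. By (12) and induction, validity at times $1,\dots,t$ makes all the $y$'s on cells up to time $t$ positive. It also makes all the $a$'s up to time $t+1$ positive.

**Lemma 2.** If $\kappa$ is valid at all times, then $C(q)=C_\kappa(q)<C_{\tilde\kappa}(q)$ for every staircase $\tilde\kappa\ne\kappa$.

**Proof:** Put $m_0=1$. Since $\kappa$ is unbounded, (12) gives $\sum_ty(s,t)=m_s$ for every $s$. Consider the Markov chain that starts at $0$ and moves from $s$ to $t$ with probability $y(s,t)/m_s$. Let $U$ be the set of positive states it visits.

By induction, the chain visits $s$ with probability $q^{-s}m_s$. It therefore makes the step $(s,t)$ with probability $q^{-s}y(s,t)$. By (2) and (12), the gap $G$ has law $Q$. Hence
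$$H(G)=\lambda E[G]+E[\ell_G]-r .$$
By (10) and (11), $H(G|U)=E[\ell_G]$. So $I(U;G)+r=\lambda E[G]$, and Lemma 1(a) and Theorem 1 give $C(q)=C_\kappa(q)$.

Let $\tilde\kappa$ first differ from $\kappa$ at time $t$. One of the cells $(\kappa(t),t)$ and $(\kappa(t),t+1)$ of $\kappa$ is not a cell of $\tilde\kappa$, and the chain uses it with positive probability. Applying (10) and (11) to $\tilde\kappa$ gives $H(G|U)>E[\tilde\ell_G]$. Also
$$H(G)\le E[-\log\tilde Q_G]=\tilde\lambda E[G]+E[\tilde\ell_G]-r .$$
Therefore $\lambda E[G]=I(U;G)+r<\tilde\lambda E[G]$. ∎

### 2. Two estimates

The first estimate shows that the validity conditions change at a definite speed as $x$ varies.

**Lemma 3.** Let $x<x_0$, and let $\kappa$ be valid at times $1,\dots,t-1$. For $\kappa(t-1)\le k\le t/2$ put $\rho=D(k,t)/R_t$. Then $\rho$ is positive and decreasing in $k$, and:

(i) $\rho\le K$ and $\rho\le3K^tq^{(k+1)/2}$;

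(ii) $t\le4|x|(k+1)$;

(iii) $(\log\rho)'\ge(k+1)/8$.

**Proof:** Let $j=\kappa(t-1)$. The $a(s,t)$ are positive and sum to $R_{t-1}$. So $D(k,t)$ decreases in $k$, and $0<D(k,t)\le R_{t-1}\le KR_t$. We can also write
$$D(k,t)=F(k,t)+\sum_{k<s<t}m_s, \tag{13}$$
where
$$F(k,t)=\sum_{s=j}^ka(s,t)q^{t-s}=R_{t-1}q^{t-j}+\sum_{j<s\le k}m_sq^{t-s}(1-q^{s-j}). \tag{14}$$

For $1\le s<t$ we have $Q_s\le\sum_iy(i,s)\le1$, and the exponents in the definition of $m_s$ lie in $[s/2,s]$. Hence
$$(q/K)^s\le m_s\le q^{s/2}.$$
The upper bound and $F(k,t)\le q^{t/2}$ give $D(k,t)\le3q^{(k+1)/2}$. Since $R_t\ge K^{-t}$, this proves (i).

If $k+1<t$, the lower bound gives
$$(q/K)^{k+1}\le m_{k+1}\le R_{t-1}\le(2/3)^{t-1},$$
which implies (ii) for small $q_0$. If $k+1=t$, then (ii) is trivial.

For (iii), note first that (ii) and (9) give, for small $q_0$,
$$|(\log R_t)'|\le4K\epsilon|x|(k+1)\le(k+1)/8. \tag{15}$$
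We use induction on $t$, with the additional hypothesis
$$(\log m_s)'\ge s/4\qquad(1\le s<t), \tag{16}$$
which is empty for $t=1$.

The first term on the right of (14) has logarithmic derivative at least $t/2-K\epsilon t\ge t/4$. Each of the other terms has logarithmic derivative at least
$$\frac s4+\frac t2-\frac{(s-j)q^{s-j}}{1-q^{s-j}}\ge\frac t4 .$$
All the terms are positive, so $(\log F(k,t))'\ge t/4$. By (13) and (16), $(\log D(k,t))'\ge(k+1)/4$. Together with (15), this proves (iii).

It remains to extend (16) to $s=t$ when $\kappa$ is also valid at time $t$. With $k=\kappa(t)$ and $F(j-1,t)=0$,
$$m_t=F(k-1,t)+\big(D(k-1,t)-R_t\big)\frac{q^{t-k}}{1-q^{t-k}} .$$
If $k=j$, the bracket equals $Q_t$. If $k>j$, it equals $R_t$ times $D(k-1,t)/R_t-1$, which is positive and has positive derivative by (iii). In both cases the bracket has logarithmic derivative at least $-K\epsilon t$.

The last fraction has logarithmic derivative at least $t-k\ge t/2$. Thus each nonzero term of $m_t$ is positive and has logarithmic derivative at least $t/4$. This completes the induction. ∎

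The second estimate shows that the later part of a staircase has little effect on its validity at time $t$. Put $\Delta(k,t)=D(k,t)-R_t$.

**Lemma 4.** For real $x<x_0$ and every staircase, $|\Delta(k,t)'|\le8$. If two staircases agree at all times less than $t$, their values of $\Delta(k,t)$ differ by at most $4K\epsilon^t$.

**Proof:** Fix $x\in\Omega$. Then $D(k,t)$ is a linear function of the sequence $Q$, with coefficients depending only on $q$ and $\kappa(1),\dots,\kappa(t-1)$. Run the recursion with an arbitrary complex sequence $Q$, and let $L=\|Q\|_1$.

Suppose that $\sum_{1\le s<t}|m_s|\le L$. Then $\sum_s|a(s,t)|\le3L$. Each $D(k,t)$ is a combination of the $a(s,t)$ with coefficients of modulus at most one, so $|D(k,t)|\le3L$. Hence $\sum_s|y(s,t)|\le11L$ and $|m_t|\le11|q|^{t/2}L$.

For small $q_0$ we have $11\sum_{t\ge1}|q|^{t/2}\le1$, so the supposition holds for all $t$ by induction. Therefore $|\Delta(k,t)|\le4\|Q\|_1$. The first claim follows from (8) and Cauchy's estimate on a unit disc. The second follows by applying this bound to $Q-\tilde Q$. ∎

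### 3. Construction of the set

Put $\eta=1/(6K^2)$, and decrease $x_0$ so that, throughout $\Omega$,
$$\epsilon\le\epsilon_0:=\frac{\eta}{5K^2}.$$
Then $4K\epsilon^t<(\eta/K)^t$ for all $t\ge1$.

Let $p=(\kappa(1),\dots,\kappa(t-1))$ be a prefix of a staircase, and let $j=\kappa(t-1)$. Extend $p$ by $\kappa(i)=\lfloor i/2\rfloor$ for $i\ge t$. Let $\rho_p(k;x)$ be the ratio $D(k,t)/R_t$ for this extension.

Starting from $J_\emptyset=(-\infty,x_0)$, define, for $j\le k\le t/2$,
$$J_{pk}=\big\{x\in J_p:\ \rho_p(k;x)\le1-\eta^t,\ \text{ and }\ \rho_p(k-1;x)\ge1+\eta^t\text{ if }k>j\big\}.$$
We claim that each $J_p$ is an interval, possibly empty, that is closed in $J_\emptyset$. We also claim that on $J_p$ every staircase beginning with $p$ is valid at times $1,\dots,t-1$.

Suppose this holds for $p$. By Lemma 3(iii), each $\rho_p(k;\cdot)$ is increasing on $J_p$, so $J_{pk}$ is a relatively closed interval. On $J_{pk}$, the chosen extension satisfies $\Delta(k,t)\le-(\eta/K)^t$. If $k>j$, it also satisfies $\Delta(k-1,t)\ge(\eta/K)^t$. By Lemma 4, these signs persist for every staircase beginning with $pk$. This proves the claim.

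Since $\rho_p$ decreases in $k$, the intervals $J_{pk}$ are disjoint. Let $\mathcal S$ be the set of $q=e^x$ such that $x$ lies in some $J_p$ of every length. This set is closed in $(0,q_0)$.

*Proof of (b):* For $q\in\mathcal S$, the nested prefixes define a sequence $\kappa_q$. It is unbounded by Lemma 3(ii), so it is a staircase. It is valid at all times, and Lemma 2 applies.

*Proof of (a):* Let $x\in J_p$, where $p$ has length $t-1$. By Lemma 3(i),
$$\rho_p(\lfloor t/2\rfloor;x)\le3K^tq^{t/4}\le1/2 .$$
So there is a least $k\ge j$ with $\rho_p(k;x)<1+\eta^t$. Either $x\in J_{pk}$, or $x$ lies in the excluded set
$$\{x\in J_p:\ |\rho_p(k;x)-1|<\eta^t\}.$$
By Lemma 3(iii), this set is an interval of length at most
$$8\log\frac{1+\eta^t}{1-\eta^t}\le32\eta^t .$$
On it we have $1/2\le\rho_p\le3K^tq^{1/2}$. It can therefore contain a point with $q<\delta$ only if $K^{-2t}\le36\delta$.

There are at most $\binom{t+\lfloor t/2\rfloor}{t}\le3^t$ pairs $(p,k)$ at time $t$. Since $dq=q\,dx$, the measure of $(0,\delta)\setminus\mathcal S$ is at most
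$$\delta\sum_{t:\ K^{-2t}\le36\delta}32(3\eta)^t=32\delta\sum_{t:\ K^{-2t}\le36\delta}2^{-t}K^{-2t}\le1152\,\delta^2 .$$

*Proof of (c):* Suppose that $x<\tilde x$ give the same staircase $\kappa$. The $J_p$ are intervals, so $\kappa$ is valid at all times throughout $[x,\tilde x]$. Take a time $t$ with $j=\kappa(t-1)<\kappa(t)$.

By validity and Lemma 3, the ratio $D(j,t)/R_t$ stays in $(1,K]$ on $[x,\tilde x]$, and its logarithmic derivative is at least $(j+1)/8$. Hence
$$\tilde x-x\le\frac{8\log K}{j+1}.$$
Since $j$ can be arbitrarily large, this is a contradiction. ∎

## Appendix D: Proof of Theorem 3

We work in the variable $x=\log q$. For $e^x\in\mathcal S$, write $\kappa_x$ for its staircase, and let $\lambda_x(z)=C_{\kappa_x}(e^z)$. This function is analytic on $\Omega$, and $\lambda_x(x)=C(e^x)$.

*Comparison of nearby points:* Let $e^x$ and $e^z$ be distinct points of $\mathcal S$. By Theorem 2(c), their staircases first differ at some time $t$. Let $p$ be their common prefix and $k$ the smaller of their two values at time $t$.

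For the chosen extension of $p$, the quantity $\Delta(k,t)$ is at most $-(\eta/K)^t$ at one of the two points, and is positive at the other. By Lemma 4,
$$|z-x|\ge\tfrac18(\eta/K)^t. \tag{17}$$
In particular, $t\to\infty$ as $z\to x$. By (8), Cauchy's estimate and (17), for every $i\ge0$,
$$\big|\lambda_z^{(i)}(z)-\lambda_x^{(i)}(z)\big|\le i!\,K\epsilon_0^t\le8\,i!\,K(5K)^{-t}|z-x|=o(|z-x|). \tag{18}$$
Here the superscript denotes the $i$th derivative with respect to the argument.

*Matching the derivatives:* Suppose that $f$ agrees with $C$ at uncountably many points of $\mathcal S$. We may assume that its interval of definition lies in $(0,q_0)$. Put $g(x)=f(e^x)$.

An uncountable set of real numbers has an uncountable subset with no isolated points, namely the set of its members that are condensation points. So there is an uncountable set $A$, with no isolated points, such that $e^x\in\mathcal S$ and $g(x)=C(e^x)$ for all $x\in A$. We claim that
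$$g^{(i)}(x)=\lambda_x^{(i)}(x)\qquad\text{for all }x\in A\text{ and all }i\ge0. \tag{19}$$

This holds for $i=0$. Suppose it holds for some $i$, and fix $x\in A$. The analytic function $g^{(i)}-\lambda_x^{(i)}$ vanishes at $x$. At every $z\in A$ it equals $\lambda_z^{(i)}(z)-\lambda_x^{(i)}(z)$, which is $o(|z-x|)$ by (18). Since $x$ is not isolated in $A$, the derivative of this function at $x$ is zero. This proves (19) for $i+1$.

*The contradiction:* By (19) and the identity theorem, $g=\lambda_x$ on the whole interval, for every $x\in A$. Take distinct $x,z\in A$. Then
$$C_{\kappa_z}(e^x)=\lambda_z(x)=g(x)=C(e^x).$$
But $\kappa_z\ne\kappa_x$ by Theorem 2(c), so $C_{\kappa_z}(e^x)>C(e^x)$ by Theorem 2(b). This contradiction completes the proof. ∎
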